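\documentclass[conference,10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pml}{\mathit{pml}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\mn}{\mathit{mn}}
\newcommand{\hg}{\mathit{hg}}
\newcommand{\mzip}{\mathit{mzip}}
\newcommand{\flrn}{\mathit{Flrn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From Products of Sums to Sums of Products: \\
A Short Proof that Multisets Distribute over Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
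\maketitle

\begin{abstract}
Multisets distribute over finite probability distributions, via the
parallel multinomial law of Jacobs. Existing proofs obtain this from a
lifting to commutative monoids, from a law for lists, or from a general
theorem about commutative monads. This note gives a direct and shorter
argument. Read a multiset as a product and a distribution as a weighted
sum. No map occurring in the axioms of a distributive law changes the
resulting value, and a distribution over multisets is determined by its
value, which is a polynomial. Naturality and all four axioms follow at
once. Polynomials also give short proofs that Jacobs's four definitions
agree, that the law commutes with hypergeometric distributions, and that
multizip makes the lifted multiset functor monoidal.
\end{abstract}

\section{Introduction}

Two computational effects, given as monads, can be combined when there is
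a distributive law between them~\cite{Beck}. For probability and
non-determinism, a counterexample of Plotkin, recorded in~\cite{VW},
obstructs this when non-determinism is modelled by subsets. With multisets
the situation is better: there is a law $\M\D\Rightarrow\D\M$ between the
multiset monad $\M$ and the distribution monad $\D$. Jacobs~\cite{Jacobs}
made it explicit and named it the \emph{parallel multinomial law} $\pml$.
His main theorem says that $\pml$, defined in any of four equivalent ways,
is a distributive law of monads and restricts to multisets of each fixed
size \cite[Prop.~9 and Thm.~14]{Jacobs}.

Several proofs are available. Jacobs starts from the observation of Keimel
and Plotkin~\cite{KP} that distributions on a commutative monoid form a
commutative monoid. One checks that this lifts the monad $\D$, converts
the lifting into a law by Beck's theorem, and compares the result with the
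explicit formulas. Kozen and Silva~\cite{KS} give a lighter proof. They
verify the four axioms for lists, show by a permutation argument that the
list law descends to multisets, and transfer the axioms along the monad
map from lists to multisets. The law is also an instance of general
constructions for commutative monads~\cite{MM,DPS,FTMH}, and Dash and
Staton~\cite{DS} treat a measure-theoretic version.

The proof below needs no auxiliary monad, no quotient and no lifting, and
it does not check the axioms one by one. We define $\pml$ as a product of
polynomials, so there is no ordering to be shown irrelevant. We then
assign values to nested multisets and distributions, and observe that the
units, the multiplications and $\pml$ preserve them. All the axioms are
equations between maps into $\D\M(X)$, where the value determines the
element. Hence they all hold.

The ingredients are old. The polynomials are probability generating
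functions~\cite[Ch.~XI]{Feller}, and multiplying out a product of sums is
Beck's motivating example. That unique normal forms give distributive laws
is the theme of composite theories~\cite{PS,RZHE}. Closest to our argument
is \cite[Thm.~28(3)]{Jacobs}, which says that $\pml$ preserves values in
$[0,1]$, and which appears there as an application to conditioning. The
contribution of this note is to start from that identity, with polynomial
values, and to derive the axioms from it.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:def} defines
the law. The proof of the main theorem is in Section~\ref{sec:law}.
Sections~\ref{sec:hg} and~\ref{sec:zip} reprove the other results that
\cite{Jacobs} singles out, on hypergeometric distributions and on
multizip. No result of \cite{Jacobs} is assumed.

\section{Multisets and distributions}\label{sec:prelim}

Let $\M(X)$ be the set of finitely supported functions
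$\varphi\colon X\to\mathbb{N}$, and let $\M[K](X)$ consist of those of
size $\sum_x\varphi(x)=K$. Let $\D(X)$ be the set of finitely supported
functions $\omega\colon X\to[0,1]$ with $\sum_x\omega(x)=1$. Elements of
both are written as formal sums $\sum_i r_i\ket{x_i}$. For $T=\M$ and for
$T=\D$ the monad structure is:
\[
T(f)\Big(\sum_i r_i\ket{x_i}\Big)=\sum_i r_i\ket{f(x_i)},\qquad
\eta^T(x)=1\ket{x},\qquad
\mu^T(\Theta)(x)=\sum_{\theta}\Theta(\theta)\,\theta(x).
\]
The surjection $\acc\colon X^K\to\M[K](X)$ is given by
$\acc(\vec x)=\sum_i 1\ket{x_i}$.

A \emph{channel} from $X$ to $Y$ is a function $f\colon X\to\D(Y)$.
Channels are the maps of the Kleisli category $\Kl(\D)$, and we write
$f\gg\omega=\mu^\D(\D(f)(\omega))$. Its symmetric monoidal structure is
given by $(\omega\otimes\rho)(x,y)=\omega(x)\rho(y)$ and
$(f\otimes g)(x,y)=f(x)\otimes g(y)$.

Write $\R[X]$ for the ring of real polynomials in commuting indeterminates
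$t_x$, for $x\in X$. It has one monomial
$t^\varphi=\prod_x t_x^{\varphi(x)}$ for each multiset $\varphi$. We
therefore identify:
\begin{equation}\label{eq:poly}
P\in\D\M(X)\qquad\text{with}\qquad
\sum_\varphi P(\varphi)\,t^\varphi\in\R[X].
\end{equation}
Thus $\D\M(X)$ is the set of polynomials whose coefficients are
non-negative and add up to one. This set contains $1$ and is closed under
products, since the sum of the coefficients is obtained by setting each
$t_x$ to $1$. Its homogeneous members of degree $K$ form $\D\M[K](X)$.

\section{The parallel multinomial law: definition}\label{sec:def}

Each $\omega\in\D(X)$ gives a linear form
$\ell_\omega=\sum_x\omega(x)\,t_x$ in $\D\M(X)$. The law multiplies these
forms.

\begin{example}
Take $\omega=\frac13\ket{a}+\frac23\ket{b}$ and
$\rho=\frac34\ket{a}+\frac14\ket{b}$, as in \cite[Ex.~8]{Jacobs}. The
probabilities computed there for $2\ket{\omega}+1\ket{\rho}$ are the
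coefficients of:
\[
\ell_\omega^2\,\ell_\rho
=\tfrac1{12}t_a^3+\tfrac{13}{36}t_a^2t_b+\tfrac49t_at_b^2+\tfrac19t_b^3.
\]
\end{example}

In general we define $\pml\colon\M\D(X)\to\D\M(X)$ by:
\begin{equation}\label{eq:pml}
\pml(\Phi)=\prod_{\omega}\ell_\omega^{\,\Phi(\omega)}.
\end{equation}
A product of $K$ linear forms is homogeneous of degree $K$, so $\pml$
restricts to $\M[K]\D(X)\to\D\M[K](X)$.

The next result only serves to match~\eqref{eq:pml} with the four
definitions in \cite{Jacobs}. It refers to the multinomial distribution
$\mn[n](\omega)\in\D\M[n](X)$, which gives $\varphi$ the probability
$n!\prod_x\omega(x)^{\varphi(x)}/\varphi(x)!$.

\begin{proposition}\label{prop:four}
The map $\pml$ has the following descriptions.
\begin{enumerate}
\item $\pml(\acc(\omega_1,\ldots,\omega_K))
  =\D(\acc)(\omega_1\otimes\cdots\otimes\omega_K)$.
\item $\pml(\sum_i n_i\ket{\omega_i})
  =\D(+)\big(\bigotimes_i\mn[n_i](\omega_i)\big)$.
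\item On $\M[K]\D(X)$ it is the only function satisfying point~1.
\item $\pml=\alpha\circ\M\D(\eta^\M)$, where
  $\alpha\colon\M\D\M(X)\to\D\M(X)$ combines the members of a multiset
  with the commutative monoid operation $(P,Q)\mapsto\D(+)(P\otimes Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying out gives
$\prod_i\ell_{\omega_i}=\sum_{\vec x}\big(\prod_i\omega_i(x_i)\big)
t^{\acc(\vec x)}$. This is point~1, and point~3 follows since $\acc$ is
surjective. Because $t^\varphi t^\psi=t^{\varphi+\psi}$, the distribution
$\D(+)(P_1\otimes\cdots\otimes P_m)$ is the product of polynomials
$P_1\cdots P_m$. Points~2 and~4 thus restate~\eqref{eq:pml}, using
$\mn[n](\omega)=\ell_\omega^n$ (the multinomial theorem) and
$\D(\eta^\M)(\omega)=\ell_\omega$.
\end{proof}

\section{The parallel multinomial law: distributivity}\label{sec:law}

Let $A$ be a commutative $\R$-algebra. A \emph{valued set} is a set $X$
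with a function $v\colon X\to A$. We then make $\M(X)$ and $\D(X)$ into
valued sets, by:
\[
v(\varphi)=\prod_x v(x)^{\varphi(x)}
\qquad\text{and}\qquad
v(\omega)=\sum_x\omega(x)\,v(x).
\]
Iterating gives values on $\M\D(X)$, $\D\M(X)$, $\M\D\D(X)$, and so on.
In particular, the value of $P\in\D\M(X)$ is the polynomial~\eqref{eq:poly}
with $v(x)$ substituted for $t_x$. The \emph{generic} valuation on $X$ has
$A=\R[X]$ and $v(x)=t_x$; under it, $v(P)=P$.

Call a function $f$ between valued sets \emph{sound} if $v\circ f=v$.
Composites of sound functions are sound.

\begin{lemma}\label{lem:sound}
\leavevmode
\begin{enumerate}
\item If $f$ is sound, then so are $\M(f)$ and $\D(f)$.
\item At every valued set, $\eta^\M,\eta^\D,\mu^\M,\mu^\D$ and $\pml$ are
  sound.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of $\M(f)(\varphi)$ is $\prod_x v(f(x))^{\varphi(x)}$ and that
of $\D(f)(\omega)$ is $\sum_x\omega(x)\,v(f(x))$. This gives the first
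point. For the second, $1\ket{x}$ has value $v(x)$ in both monads, and:
\begin{align*}
v(\mu^\M(\Theta))
 &=\prod_x\prod_\varphi v(x)^{\Theta(\varphi)\varphi(x)}
  =\prod_\varphi v(\varphi)^{\Theta(\varphi)}=v(\Theta),\\
v(\mu^\D(\Omega))
 &=\sum_x\sum_\omega\Omega(\omega)\,\omega(x)\,v(x)
  =\sum_\omega\Omega(\omega)\,v(\omega)=v(\Omega).
\end{align*}
Finally, substituting $v(x)$ for $t_x$ in~\eqref{eq:pml} gives
$v(\pml(\Phi))=\prod_\omega v(\omega)^{\Phi(\omega)}=v(\Phi)$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $\pml$ is a distributive law of monads $\M\D\Rightarrow\D\M$.
That is, for each set $X$ and each function $f\colon W\to X$:
\begin{align}
\pml\circ\M\D(f)&=\D\M(f)\circ\pml
  &&\text{on }\M\D(W),\tag{a}\\
\pml\circ\M(\eta^\D)&=\eta^\D
  &&\text{on }\M(X),\tag{b}\\
\pml\circ\M(\mu^\D)&=\mu^\D\circ\D(\pml)\circ\pml
  &&\text{on }\M\D\D(X),\tag{c}\\
\pml\circ\eta^\M&=\D(\eta^\M)
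  &&\text{on }\D(X),\tag{d}\\
\pml\circ\mu^\M&=\D(\mu^\M)\circ\pml\circ\M(\pml)
  &&\text{on }\M\M\D(X).\tag{e}
\end{align}
It is also a distributive law of the functor $\M$, and of each functor
$\M[K]$, over the monad $\D$; that is, (a)--(c) hold for these functors.
\end{theorem}

\begin{proof}
Give $X$ the generic valuation and $W$ the valuation $v\circ f$, so that
$f$ is sound. By Lemma~\ref{lem:sound}, both sides of each equation are
sound functions into $\D\M(X)$. There $v(P)=P$, so the two sides are
equal. The claim for $\M[K]$ follows by restricting (a)--(c).
\end{proof}

In \cite{Jacobs} the theorem is also phrased in terms of liftings, through
two standard translations. First, equations (a)--(c) say that $\M$ and
$\M[K]$ extend to functors on $\Kl(\D)$, acting on a channel $f$ as
\[
\overline{\M}(f)=\pml\circ\M(f),
\]
see~\cite{Mulry}. Second, by (a)--(e), the composite $\D\M$ is a monad and
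$(N,a)\mapsto(\D(N),\D(a)\circ\pml)$ lifts $\D$ to a monad on the algebras
of $\M$, which are the commutative monoids~\cite{Beck}. By
Proposition~\ref{prop:four}(1), the resulting addition on $\D(N)$ is
$\D(+)(\omega\otimes\rho)$, as in~\cite{KP}.

\begin{remark}
Multiplicities are essential in Lemma~\ref{lem:sound}(1). Suppose that a
finite subset were valued by the product over its elements. A sound
function that merges two elements of value $a$ would then change the value
$a^2$ into $a$.
\end{remark}

\section{Hypergeometric distributions}\label{sec:hg}

For $K\le N$, the hypergeometric channel from $\M[N](X)$ to $\M[K](X)$ is:
\[
\hg[K](\psi)=\binom{N}{K}^{-1}\sum_{\varphi\in\M[K](X)}\,
  \prod_x\binom{\psi(x)}{\varphi(x)}\,\ket{\varphi}.
\]
It amounts to taking a coefficient. Given a valuation $v\colon X\to A$,
define a second one, $w\colon X\to A[s]$, by $w(x)=1+s\,v(x)$. Let
$c\colon A[s]\to A$ be the linear map that takes the coefficient of $s^K$
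and divides it by $\binom{N}{K}$. The binomial theorem, applied to each
factor of $w(\psi)=\prod_x(1+s\,v(x))^{\psi(x)}$, gives:
\begin{equation}\label{eq:hg}
v\big(\hg[K](\psi)\big)=c\big(w(\psi)\big).
\end{equation}

\begin{theorem}[{\cite[Thm.~12]{Jacobs}}]\label{thm:hg}
For $K\le N$, the following diagram commutes in $\Kl(\D)$.
\[
\xymatrix@C+2pc{
\M[N]\D(X)\ar[r]^-{\hg[K]}\ar[d]_{\pml} & \M[K]\D(X)\ar[d]^{\pml}\\
\M[N](X)\ar[r]^-{\hg[K]} & \M[K](X)
}
\]
\end{theorem}

\begin{proof}
Let $v$ be generic on $X$. Probabilities add up to one, so the induced
values on $\D(X)$ again satisfy $w(\omega)=1+s\,v(\omega)$.
Hence~\eqref{eq:hg} applies to $\D(X)$ as well as to $X$. For
$\Phi\in\M[N]\D(X)$,
\begin{align*}
v\big(\pml\gg\hg[K](\Phi)\big)
&=v\big(\hg[K](\Phi)\big)
  &&\text{as $\mu^\D\circ\D(\pml)$ is sound for $v$}\\
&=c\big(w(\Phi)\big)
  &&\text{by \eqref{eq:hg} for $\D(X)$}\\
&=c\big(w(\pml(\Phi))\big)
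  &&\text{as $\pml$ is sound for $w$}\\
&=\textstyle\sum_\psi\pml(\Phi)(\psi)\,v\big(\hg[K](\psi)\big)
  &&\text{by linearity and \eqref{eq:hg} for $X$}\\
&=v\big(\hg[K]\gg\pml(\Phi)\big)
  &&\text{as $\mu^\D$ is sound for $v$.}
\end{align*}
Since $v$ is generic, the two distributions are equal.
\end{proof}

Two special cases deserve mention. For $N=K+1$ the channel $\hg[K]$ is
the draw-and-delete channel of \cite{Jacobs}. For $K=1$ it is frequentist
learning, $\flrn(\psi)=\sum_x\frac{\psi(x)}{N}\ket{x}$, under
$\M[1](X)\cong X$. The theorem then reads
$\flrn\gg\pml(\Phi)=\mu^\D(\flrn(\Phi))$, which is \cite[Thm.~11]{Jacobs}.

\section{Zipping multisets}\label{sec:zip}

Multizip is a channel from $\M[K](X)\times\M[K](Y)$ to
$\M[K](X\times Y)$. On $(\varphi,\psi)$ it picks lists
$\vec x\in\acc^{-1}(\varphi)$ and $\vec y\in\acc^{-1}(\psi)$, uniformly
and independently, and returns $\acc((x_i,y_i)_i)$. As in
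\cite{Jacobs,JacobsMarkov}, a uniform choice of list can be replaced by a
uniform choice of permutation. For any fixed lists $\vec x,\vec y$ this
gives:
\begin{equation}\label{eq:zip}
\mzip(\acc(\vec x),\acc(\vec y))
=\frac1{K!}\sum_{\sigma\in S_K}\big|\acc((x_i,y_{\sigma(i)})_i)\big\rangle
=\frac1{K!}\sum_{\sigma\in S_K}\prod_i t_{(x_i,y_{\sigma(i)})}.
\end{equation}
Indeed, the permutations of a list produce each of its rearrangements
equally often. So the left-hand side is the average of
$\ket{\acc((x_{\pi(i)},y_{\tau(i)})_i)}$ over $\pi,\tau\in S_K$.
Reindexing by $\pi^{-1}$ leaves only $\sigma=\tau\pi^{-1}$, which is
uniformly distributed.

\begin{theorem}[{\cite[Lem.~21 and Thm.~22]{Jacobs}}]\label{thm:zip}
Multizip makes the lifting of $\M[K]$ to $\Kl(\D)$ a (lax) monoidal
functor. In particular, for channels $f$ from $X$ to $X'$ and $g$ from $Y$
to $Y'$, the following diagram commutes in $\Kl(\D)$.
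\[
\xymatrix@C+2pc{
\M[K](X)\times\M[K](Y)\ar[r]^-{\mzip}
  \ar[d]_{\overline{\M}(f)\otimes\overline{\M}(g)}
 & \M[K](X\times Y)\ar[d]^{\overline{\M}(f\otimes g)}\\
\M[K](X')\times\M[K](Y')\ar[r]^-{\mzip} & \M[K](X'\times Y')
}
\]
Taking for $f$ and $g$ the identity functions on sets of distributions
gives commutation of $\mzip$ with $\pml$:
\begin{equation}\label{eq:pmlzip}
\mzip\gg\big(\pml(\Phi)\otimes\pml(\Psi)\big)
=\big(\pml\circ\M(\otimes)\big)\gg\mzip(\Phi,\Psi).
\end{equation}
\end{theorem}

\begin{proof}
Start from $(\acc(\vec x),\acc(\vec y))$ and put $\omega_i=f(x_i)$ and
$\rho_i=g(y_i)$. By Proposition~\ref{prop:four}(1) and~\eqref{eq:zip},
going down and then right yields:
\[
\frac1{K!}\sum_\sigma\sum_{\vec a,\vec b}\prod_i
  \omega_i(a_i)\,\rho_{\sigma(i)}(b_{\sigma(i)})\,t_{(a_i,b_{\sigma(i)})}
\;=\;\frac1{K!}\sum_\sigma\prod_i\ell_{\omega_i\otimes\rho_{\sigma(i)}}.
\]
The equation holds because, for fixed $\sigma$, each summation variable
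$a_i$ or $b_j$ occurs in just one of the $K$ factors.
By~\eqref{eq:zip} and~\eqref{eq:pml}, its right-hand side is the result of
going right and then down.

The unit and associativity laws can be read off from~\eqref{eq:zip}. The
set $\M[K](1)$ is a singleton, and zipping with its element gives a copy
of the other multiset, for every $\sigma$. The two ways of zipping three
multisets average over $\sigma,\tau\in S_K$ the accumulations of
\[
\big((x_i,y_{\sigma(i)}),z_{\tau(i)}\big)_i
\qquad\text{and}\qquad
\big(x_i,(y_{\sigma(i)},z_{\tau\sigma(i)})\big)_i.
\]
These averages agree up to rebracketing, since $\tau\mapsto\tau\sigma$ is
a bijection.
\end{proof}

\begin{corollary}[{\cite[Thms.~18 and~19]{Jacobs}}]
For $\omega\in\D(X)$, $\rho\in\D(Y)$, $\varphi\in\M[N](X)$,
$\psi\in\M[N](Y)$ and $K\le N$:
\begin{enumerate}
\item $\mzip\gg(\mn[K](\omega)\otimes\mn[K](\rho))
  =\mn[K](\omega\otimes\rho)$;
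\item $\mzip\gg(\hg[K](\varphi)\otimes\hg[K](\psi))
  =\hg[K]\gg\mzip(\varphi,\psi)$;
\item $\flrn(\varphi)\otimes\flrn(\psi)=\flrn\gg\mzip(\varphi,\psi)$,
  if $N\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first point is~\eqref{eq:pmlzip} for $\Phi=K\ket{\omega}$ and
$\Psi=K\ket{\rho}$. For the second, write $\varphi=\acc(\vec x)$ and
$\psi=\acc(\vec y)$. Expanding $\prod_i(1+s\,t_{x_i})$ in~\eqref{eq:hg}
shows that $\hg[K]$ keeps a uniformly chosen $K$-element set of positions.
So both sides are averages of $\prod_{i\in I}t_{(x_i,y_{\beta(i)})}$ over
the bijections $\beta\colon I\to J$ between $K$-element subsets of
$\{1,\ldots,N\}$. Each such $\beta$ occurs once on the left. On the right
it occurs $(N-K)!$ times, as the restriction of a permutation. The
averages are therefore equal. The third point is the case $K=1$ of the
second.
\end{proof}

\section{Final remarks}

The proof of Theorem~\ref{thm:main} uses no feature of the five equations
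except their codomain. It shows that any two maps with the same domain and
with codomain $\D\M(X)$ are equal, if they are built from units,
multiplications and $\pml$ by composing and by applying $\M$ and $\D$.

Like \cite{Jacobs}, this note deals with arbitrary sets and finitely
supported distributions. For the continuous law of \cite{DS}, polynomials
would have to be replaced by probability generating functionals, and
measurability would have to be checked. We have not carried this out.

\end{document}
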